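\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sol}{{\mathcal S}}
\newcommand{\Ex}{{\mathcal E}}
\def\meanint{{\diagup\hskip -.42cm\int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Differentiability for Measurable Coefficients]
{Dynamical Systems and Pointwise Differentiability for Elliptic Equations with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya and McOwen showed that stability of an $n$-dimensional dynamical system is sufficient for Lipschitz continuity and differentiability at a point of solutions of $\dv(A\nabla u)=0$, when $A$ is square-Dini continuous there. We obtain necessary and sufficient conditions of this kind without assuming that $A$ is continuous. They hold for all measurable uniformly elliptic $A$ in the plane, and in higher dimensions under a qualitative condition on the blow-up limits of $A$. For a square-Dini perturbation of any such field, the system can be replaced by a differential equation that is linear in the perturbation. For $n\geq3$ we show that no linear system of any finite dimension can serve for all measurable coefficients.
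\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

We study the behavior at the origin of weak solutions $u\in H^1_{loc}$ of
\begin{equation}\label{eq}
\dv(A(x)\nabla u)=0,\qquad \lambda I\leq A(x)\leq\lambda^{-1}I,
\end{equation}
where $A$ is a measurable field of real symmetric matrices on $\RR^n$, $n\geq2$. Unless a domain is specified, a solution is defined in some neighborhood of $0$. Solutions are always H\"older continuous. They are $C^1$ if $A$ is Dini continuous \cite{HW} or has Dini mean oscillation \cite{DK}, but continuity of $A$ does not make them Lipschitz \cite{JMV}.

Maz'ya and McOwen \cite{MM1} assumed $|A(x)-I|\leq\om(|x|)$, where $\om$ is nondecreasing and
\begin{equation}\label{sqDini}
\int_0^1\om^2(r)\,\frac{dr}{r}<\infty .
\end{equation}
With $r=|x|=e^{-t}$, $\theta=x/|x|$, and a slashed integral for the mean value, their dynamical system is\footnote{Since $R$ need not be symmetric, the order of the factors matters. We read the outer product in \cite{MM1} in the order given by the computation in Section 5.}
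\begin{equation}\label{MMsystem}
\frac{d\phi}{dt}+R(e^{-t})\phi=0,\qquad R(r)=\meanint_{S^{n-1}}(I-n\theta\theta^t)A(r\theta)\,ds_\theta .
\end{equation}
They proved that uniform stability of (\ref{MMsystem}) implies the estimate
\begin{equation}\label{Lip}
|u(x)-u(0)|\leq\frac{c\,|x|}{r}\Bigl(\meanint_{B_r}u^2\,dy\Bigr)^{1/2}\quad\hbox{for } |x|<r/2
\end{equation}
for all small $r$ and all solutions in $B_r=\{|x|<r\}$. They also proved that $u$ is differentiable at $0$ if, in addition, all solutions of (\ref{MMsystem}) converge. Later they estimated the growth of $\nabla u$ in the unstable case, still under (\ref{sqDini}) \cite{MM3}, and characterized Lipschitz continuity for the Gilbarg--Serrin coefficients $I+g(r)\theta\theta^t$ \cite{MM2}.

We ask whether an $n$-dimensional system decides these questions when $A$ is merely measurable. The answer is yes for $n=2$. For $n\geq3$ it is no in general, but yes under a condition that involves no rate of convergence.

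To state the condition, recall that $A_k$ {\it $G$-converges} to $A^*$ if, for every ball and every $f\in H^{-1}$, the solutions in $H^1_0$ of $\dv(A_k\nabla u)=f$ converge weakly to the solution for $A^*$. A {\it tangent field} of $A$ is a $G$-limit of $A(r_k\,\cdot)$ with $r_k\to0$. We say that $A$ satisfies (H) if at least one of the following holds:
\begin{itemize}
\item[(H1)] $n=2$.
\item[(H2)] There is $\beta>0$ such that, for every tangent field, the solutions in $\RR^n$ that are $O(|x|^{1+\beta})$ at infinity are exactly the affine functions.
\item[(H3)] Every tangent field has the following form, with measurable $a$ and $b$:
\begin{equation}\label{GS}
a(r)\,\theta\theta^t+b(r)\,\Pi,\qquad \Pi=I-\theta\theta^t .
\end{equation}
\end{itemize}
Condition (H2) holds whenever all tangent fields are constant. This includes fields that are continuous at $0$ with any modulus, fields whose mean oscillation over $B_r$ tends to $0$, and fields with oscillations of large amplitude that homogenize to constants. We also need the subspace
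\[
E=\{p\in\RR^n:\ \dv(A^*p)=0\hbox{ for every tangent field }A^*\},
\]
which is all of $\RR^n$ under (H2).

Let $\Sol_r$ be the space of bounded solutions in $B_r$, let $h_r^\xi\in\Sol_r$ have boundary values $\xi\cdot x$, and put
\[
[u]_r=r^{-1}\sup_{B_r}|u-u(0)| .
\]
The state of our system is the {\it slope of $u$ at radius $r$}:
\begin{equation}\label{slope}
\phi_r(u)=\lim_{s\to0}\xi_s,\qquad\hbox{where $\xi_s$ minimizes }\ \xi\mapsto[u-h_r^\xi]_s .
\end{equation}

\begin{theorem}\label{th1}
Assume {\rm (H)}. There is $r_0>0$ such that the limit (\ref{slope}) exists for $r\leq r_0$ and $u\in\Sol_r$, and is linear in $u$. There are invertible $n\times n$ matrices $\Phi(\rho,r)$ such that
\begin{equation}\label{system}
\phi_\rho(u)=\Phi(\rho,r)\,\phi_r(u),\qquad \Phi(s,\rho)\Phi(\rho,r)=\Phi(s,r)
\end{equation}
for $0<s\leq\rho\leq r\leq r_0$. This dynamical system has the following properties.
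\begin{itemize}
\item[(a)] We have $c^{-1}|\Phi(\rho,r)|\leq\sup\{[u]_\rho: u\in\Sol_r,\ [u]_r\leq1\}\leq c\,|\Phi(\rho,r)|$. In particular, (\ref{Lip}) holds if and only if the system is uniformly stable, that is, $\sup_{\rho\leq r}|\Phi(\rho,r)|<\infty$.
\item[(b)] All solutions are Lipschitz continuous at $0$ if and only if all trajectories $\rho\mapsto\Phi(\rho,r_0)\xi$ are bounded.
\item[(c)] All solutions are differentiable at $0$ if and only if every trajectory converges as $\rho\to0$ to a point of $E$. In that case $\nabla u(0)=\lim_{\rho\to0}\phi_\rho(u)$.
\end{itemize}
For $n=2$, the radius $r_0$ is arbitrary and $c$ depends only on $\lambda$.
\end{theorem}

\noindent
Part (c) does not require uniform stability. Here and below, $c$ is a constant that may change from line to line and is independent of the solution and the radii.

The definition (\ref{slope}) refers to arbitrarily small scales. In the plane, however, the criterion can be put in terms of problems that involve $A$ only on annuli and have solutions that are harmonic near $0$. For $j\geq2$, replace $A$ by $I$ in the disc of radius $2^{-j}j^{-N}$. For this modified field define $D_j(r)\xi=\nabla h_r^\xi(0)$ and
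\[
M_j=D_j(2^{-j-1})^{-1}D_j(2^{-j}).
\]

\begin{corollary}\label{cor1}
Let $n=2$ and $N\geq N_0(\lambda)$. For every measurable $A$, the estimate (\ref{Lip}) holds if and only if $\sup_{k\geq j}|M_k\cdots M_j|<\infty$. In that case, all solutions are differentiable at $0$ if and only if $M_k\cdots M_2$ converges to a matrix with range in $E$.
\end{corollary}

\noindent
The next corollary has no hypothesis on $A$ in any dimension. It shows that (H2) is forced by the uniform version of differentiability.

\begin{corollary}\label{cor2}
For every $n\geq2$ and every measurable $A$, the following are equivalent.
\begin{itemize}
\item[(i)] All solutions are differentiable at $0$, every vector occurs as $\nabla u(0)$, and $[u-\nabla u(0)\cdot x]_\rho\leq\eta(\rho/r)[u]_r$ for all small $r$, all $\rho\leq r$ and all $u\in\Sol_r$, where $\eta(0+)=0$.
\item[(ii)] {\rm (H2)} holds and $\Phi(\rho,r_0)$ converges as $\rho\to0$ to an invertible matrix.
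\end{itemize}
\end{corollary}

Our second theorem extends the theorem of \cite{MM1} by replacing the Laplacian with any operator satisfying (H), and it includes the converse. Let $A_0$ satisfy (H), and mark the objects belonging to $A_0$ by an index $0$. After a dilation we may take $r_0=1$. Let $U=(U_1,\dots,U_n)$ consist of the solutions for $A_0$ in $B_1$ with boundary values $x_1,\dots,x_n$. Given a vector field $g\in L^2(B_1)$ vanishing near $0$, solve
\begin{equation}\label{w}
\dv(A_0\nabla w)=\dv g,\qquad w\in H_0^1(B_1).
\end{equation}
There is a unique $z_g\in\RR^n$ with $\phi^0_r(w-z_g\cdot U)=0$ for small $r$. By the Riesz theorem its components are $\int Z_k\cdot g\,dx$ for certain {\it dipole fields} $Z_k$, which are square-integrable away from $0$. Given another field $A$, consider
\begin{equation}\label{ODE}
\frac{dz}{dt}+R(e^{-t})z=0,\qquad R_{kl}(r)=r\int_{\del B_r}Z_k\cdot(A-A_0)\nabla U_l\,ds .
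\end{equation}
We regard $z$ as a function of $r$ and put $\psi(r)=\Phi_0(r,1)z(r)$.

\begin{theorem}\label{th2}
Let $A_0$ satisfy {\rm (H)}, and let $|A(x)-A_0(x)|\leq\om(|x|)$, where $\om$ is nondecreasing and satisfies (\ref{sqDini}). Then (\ref{Lip}) holds for $A$ if and only if the solutions of (\ref{ODE}) satisfy $|\psi(\rho)|\leq c\,|\psi(r)|$ for $0<\rho\leq r\leq1$. In that case, all solutions of (\ref{eq}) are differentiable at $0$ if and only if every $\psi(r)$ converges as $r\to0$ to a point of $E$.
\end{theorem}

When $A_0$ has the form (\ref{GS}), everything reduces to ordinary differential equations. Let $f$ be a positive solution of finite energy, and $f_*$ a positive decreasing solution, of
\begin{equation}\label{radial}
(r^{n-1}af')'=(n-1)\,b\,r^{n-3}f
\end{equation}
near $r=0$. Put $q=raf'/f$, $q_*=-raf_*'/f_*$, and
\begin{equation}\label{Rtilde}
\widetilde R(r)=\Bigl(\frac qa-1\Bigr)I+\frac{n}{q+q_*}\ \meanint_{S^{n-1}}\Bigl(\Pi-\frac{q_*}{a}\theta\theta^t\Bigr)(A-A_0)\Bigl(\Pi+\frac qa\theta\theta^t\Bigr)ds_\theta .
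\end{equation}

\begin{corollary}\label{cor3}
Let $A_0$ be given by (\ref{GS}) with arbitrary measurable $\lambda\leq a,b\leq\lambda^{-1}$, and let $A$ be as in Theorem \ref{th2}. Then (\ref{Lip}) holds if and only if $d\psi/dt+\widetilde R(e^{-t})\psi=0$ is uniformly stable. In that case, all solutions are differentiable at $0$ if and only if every $\psi$ converges to a point of $E$.
\end{corollary}

\begin{remark}
For $a=b=1$ we can take $q=1$ and $q_*=n-1$. Then $E=\RR^n$ and $\widetilde R$ is the matrix in (\ref{MMsystem}), so this case of Corollary \ref{cor3} contains the main theorem of \cite{MM1}. In general the square-Dini condition is imposed only on the deviation of $A$ from rotational symmetry.
\end{remark}

Finally, (H) cannot be dropped in any dimension $n\geq3$.

\begin{theorem}\label{th3}
Let $n\geq3$. For suitable $\lambda$ there are fields $A$ of each of the following two kinds.
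\begin{itemize}
\item[(a)] In the Banach space of solutions in $B_1$ that are continuous on $\overline{B_1}$, those differentiable at $0$ are dense, while those Lipschitz continuous at $0$ have infinite codimension.
\item[(b)] All affine functions are solutions, so that (\ref{slope}) gives $\phi_\rho(h_r^\xi)=\xi$ for all $\rho\leq r$, but some solution is not Lipschitz continuous at $0$.
\end{itemize}
\end{theorem}

\noindent
In (b) the system is $\Phi\equiv I$, yet (\ref{Lip}) fails. Part (a) rules out larger systems as well. Suppose that the initial state of a finite-dimensional linear system depends linearly and continuously on $u$. A dense subspace then produces the same initial states as the whole space. So every trajectory that occurs is the trajectory of a differentiable solution, although not all solutions are Lipschitz.

\smallskip
The main point of the proof of Theorem \ref{th1} is a {\it gap}: solutions of slope zero decay faster than all others by a power of the radius. In the plane we obtain it by dividing the complex potential of $u$ by those of $h_r^{e_1}$ and $h_r^{e_2}$. This is Bers's device of generating pairs \cite{B}, and it rests on a univalence theorem of Leonetti and Nesi \cite{LN}; see also \cite{AN}. The quotient turns out to satisfy a uniform Harnack inequality on annuli. Regularity with respect to harmonic coordinates was obtained by Owhadi and Zhang \cite{OZ} under an additional condition of Cordes type. In higher dimensions we pass the gap from the tangent fields to $A$. For this we combine compactness arguments in the style of \cite{AL} and \cite{Si} with the invariant cones used for dominated splittings, cf.\ \cite{BG}.

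Reduction to finite-dimensional systems for small perturbations of dilation-invariant operators is the subject of the theory of Kozlov and Maz'ya \cite{KM}. The first example in Theorem \ref{th3} lets infinitely many modes take turns at being the slowest; a related mechanism obstructs inertial manifolds in \cite{EZK}. The second uses thin conducting fibers of small capacity, which are familiar from homogenization \cite{BB}. Its equation is also of nondivergence form, and for that class the failure of Lipschitz estimates is due to Safonov \cite{Sa}.

\section{The Gap Property and the Dynamical System}

We use freely the maximum principle, the Caccioppoli and Harnack inequalities, local boundedness, and the De Giorgi--Nash estimate \cite[Ch.~8]{GT}. The last gives
\begin{equation}\label{DG}
[u]_\rho\leq c\,(\rho/r)^{\alpha-1}[u]_r,\qquad\alpha=\alpha(n,\lambda)>0 .
\end{equation}
By local boundedness, (\ref{Lip}) is equivalent to $[u]_\rho\leq c\,[u]_r$ for small $r$ and $\rho\leq r$. Note also that $|\xi|\leq[h_r^\xi]_r\leq2|\xi|$.

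Solutions in a ball with given continuous boundary values have a modulus of continuity on the closed ball that depends on $A$ only through $\lambda$. The fields in (\ref{eq}) form a compact metrizable space under $G$-convergence, and along a $G$-convergent sequence, locally uniform limits of solutions are solutions \cite{JKO}. Hence solutions with given continuous boundary values converge uniformly. We refer to these facts as {\it compactness}. The set of tangent fields is compact and invariant under dilations.

Put $m(\rho,r)=\min_{|e|=1}[h_r^e]_\rho$. We say that $A$ has a {\it gap} up to radius $r_0$, with constants $K,\gamma>0$, if the following hold for $0<\rho\leq r\leq r_0$.
\begin{itemize}
\item[(G1)] $m(\rho,r)\geq K^{-1}(\rho/r)^K$.
\item[(G2)] For each $u\in\Sol_r$ there is $\xi=\phi_r(u)$, independent of $\rho$, such that
\[
|\xi|\leq K[u]_r,\qquad[u-h_r^\xi]_\rho\leq K(\rho/r)^\gamma\,m(\rho,r)\,[u]_r .
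\]
\item[(G3)] $[h_r^\xi]_\rho\leq K|\phi_\rho(h_r^\xi)|$ for all $\xi$.
\end{itemize}
Since $[h_r^\xi]_s\geq m(s,r)|\xi|$, the vector in (G2) is the only $\xi$ with $[u-h_r^\xi]_s=o(m(s,r))$ as $s\to0$. Thus it is linear in $u$, and $\phi_r(h_r^\xi)=\xi$. For the same reason it differs from any minimizer $\xi_s$ by at most $2K(s/r)^\gamma[u]_r$, so it agrees with (\ref{slope}).

\begin{proposition}\label{pr1}
If $A$ has a gap, then (\ref{system}) and assertions {\rm (a), (b), (c)} of Theorem \ref{th1} hold.
\end{proposition}

\noindent{\bf Proof.}
Define $\Phi(\rho,r)\xi=\phi_\rho(h_r^\xi)$. By (G2) and (G3),
\begin{equation}\label{Phi-h}
K^{-1}[h_r^\xi]_\rho\leq|\Phi(\rho,r)\xi|\leq K[h_r^\xi]_\rho ,
\end{equation}
so $\Phi(\rho,r)$ is invertible. By (G2) at radius $\rho$, we have $[h_r^e]_s\geq m(s,\rho)(|\Phi(\rho,r)e|-o(1))$ as $s\to0$, uniformly for $|e|=1$. Hence $m(s,\rho)=O(m(s,r))$. Given $u\in\Sol_r$, choose $\xi$ with $\phi_\rho(u-h_r^\xi)=0$. Then $[u-h_r^\xi]_s=o(m(s,\rho))=o(m(s,r))$, so $\xi=\phi_r(u)$. This proves (\ref{system}). We now have
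\begin{equation}\label{twosided}
K^{-1}|\phi_\rho(u)|\leq[u]_\rho\leq K|\phi_\rho(u)|+K(\rho/r)^\gamma m(\rho,r)[u]_r
\end{equation}
and $m(\rho,r)\leq K|\Phi(\rho,r)|$. Assertions (a) and (b) follow.

Suppose that $u$ is differentiable at $0$ with gradient $p$. The maximum principle gives
\[
|\phi_\rho(u)-p|\leq K[u-h_\rho^p]_\rho\leq2K[u-p\cdot x]_\rho\to0 .
\]
Also $(u(\rho x)-u(0))/\rho\to p\cdot x$ locally uniformly, so $p\in E$.

Conversely, assume only that every trajectory converges to a point of $E$ along $\rho=2^{-j}$. For the rest of the proof $\rho$ runs through these radii. Let $u\in\Sol_r$ and $p=\lim\phi_\rho(u)$. Then $m(\rho,r)$ and $[u]_\rho$ are bounded. If $p=0$, then $[u]_\rho\to0$ by (\ref{twosided}). Let $p\neq0$. Since $p\in E$, compactness gives $[h_\rho^p-p\cdot x]_\rho\to0$. For fixed $\si=2^{-k}$ it follows that $\limsup m(\si\rho,\rho)\leq1$, and (G2) yields
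\[
\limsup_{\rho\to0}\,[u-p\cdot x]_{\si\rho}\leq K\si^\gamma\sup_\rho\,[u]_\rho .
\]
The left side does not depend on $k$, so it vanishes. Thus $\nabla u(0)$ exists and equals $p$. \hfill$\Box$

\medskip
From (\ref{system}), (\ref{Phi-h}) and (G1) we also obtain the doubling inequality
\begin{equation}\label{doubling}
[h_r^\xi]_\rho\leq c(K)\,[h_r^\xi]_{\rho/2}.
\end{equation}
We will need a standard perturbation lemma, cf.\ \cite[Prop.~4]{MM1}.

\begin{lemma}\label{le1}
Let $\|\cdot\|_r$ be norms on $\RR^n$ depending continuously on $r\in(0,1]$, and let $\Psi(r)$ be matrices with $|\Psi(r)z|\leq c\|z\|_r$. Consider $z'=Mz$ and $y'=(M+P)y$, where $M$ is locally integrable and $\int_0^1\|P(r)\|_r\,dr<\infty$. If the solutions of one system satisfy $\|z(\rho)\|_\rho\leq c\|z(r)\|_r$ for $\rho\leq r$, then so do those of the other. If, moreover, $\Psi(r)z(r)$ converges to a point of $E$ for all solutions of one system, then the same holds for the other. The analogous statements hold for two difference systems whose matrices differ by a summable sequence.
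\end{lemma}

\noindent{\bf Proof.}
By symmetry we may assume that the first system is stable. If $y(s)=z(s)$, variation of constants gives
\[
\|y(\rho)-z(\rho)\|_\rho\leq c\int_\rho^s\|P(r)\|_r\,\|y(r)\|_r\,dr\quad\hbox{for }\rho\leq s .
\]
Gronwall's inequality proves the first claim. For fixed $y$, the right side then tends to $0$ as $s\to0$, uniformly in $\rho$. So $\Psi y$ satisfies the Cauchy criterion, and its limit lies in the closed set $E$. For difference systems, replace integrals by sums. \hfill$\Box$

\section{Quasiregular Estimates in the Plane}

A continuous planar map $g\in H^1_{loc}$ is {\it quasiregular} if $|Dg|^2\leq\Lambda\det Dg$ a.e. We use the following facts from \cite[Chs.~3, 5, 16]{AIM}, with constants depending on $\Lambda$.
\begin{itemize}
\item[(Q1)] A nonconstant $g$ is a holomorphic function composed with a quasiconformal homeomorphism. In particular, it obeys the argument principle.
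\item[(Q2)] For $|e|=1$, the function $e\cdot g$ solves an equation of the form (\ref{eq}), and $|Dg|\leq c|\nabla(e\cdot g)|$. By Caccioppoli's inequality and local boundedness, the oscillation of $g$ on a compact subset is therefore at most a constant times that of $e\cdot g$ on the domain.
\item[(Q3)] If $g$ is injective on $B_1$, it is quasisymmetric on $B_t$ for $t<1$. If also $g(0)=0$, then $|g(x)|\leq c(t,L)|g(y)|$ whenever $x,y\in B_t$ and $|x|\leq L|y|$.
\end{itemize}

\begin{proposition}\label{pr2}
If $n=2$, then $A$ has a gap up to any radius, with constants depending only on $\lambda$.
\end{proposition}

\noindent{\bf Proof.}
By scaling we take $r=1$ and write $h^\xi=h_1^\xi$. For a solution $u$ in $B_1$, define $\tilde u$ by $\nabla\tilde u=(A\nabla u)^\perp$ and $\tilde u(0)=0$, where $\perp$ is rotation by $\pi/2$. The map $f_u=(u-u(0),\tilde u)$ is quasiregular, because $\det Df_u=A\nabla u\cdot\nabla u$. Define a $2\times2$ matrix $F(x)$ by $F(x)\xi=f_{h^\xi}(x)$.

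\smallskip\noindent{\it Step 1: the matrix $F$.}
For $\xi\neq0$ the map $F\xi$ is injective \cite{LN}; we recall why. Write $F\xi=\Theta\circ\chi$, where $\Theta$ is holomorphic and $\chi$ maps $B_1$ quasiconformally onto a horizontal strip, sending $\pm\xi/|\xi|$ to $\pm\infty$. The bounded harmonic function ${\rm Re}\,\Theta$ is strictly increasing along both edges. The maximum principle, applied to its horizontal differences, gives ${\rm Re}\,\Theta'>0$. Since the strip is convex, $\Theta$ is injective.

Thus $F(x)$ is invertible for $x\neq0$, and $F\xi$ has winding number $1$ on each circle $\del B_s$. The image of $B_s$ contains the disc about $0$ of radius $\min_{\del B_s}|F\xi|$. Together with (Q3), this gives
\begin{equation}\label{Fsize}
c^{-1}s\,[h^\xi]_{2s}\leq|F(x)\xi|\leq c\,s\,[h^\xi]_s\quad\hbox{for }0<|x|=s\leq1/2 .
\end{equation}
For the left inequality with $s\geq1/4$, we have used that $\sup_{B_t}|h^\xi-h^\xi(0)|\geq|\xi|/2$ for some $t=t(\lambda)<1$, by continuity up to the boundary. Iterating (\ref{Fsize}) proves (G1).

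\smallskip\noindent{\it Step 2: the quotient.}
Let $[u]_1\leq1$, and put $\zeta=F^{-1}f_u$ on $B_1\setminus\{0\}$. This map is continuous and locally in $H^1$. By (Q2) and (\ref{Fsize}), $|\zeta|\leq c$ on $\del B_{1/2}$. Differentiating $f_u=F\zeta$, we find that the rows of $F\,D\zeta$ are $v$ and $(Av)^\perp$, where $v=\nabla u-\zeta_1\nabla h^{e_1}-\zeta_2\nabla h^{e_2}$. Hence
\[
|F\,D\zeta|^2\leq c\,\det(F\,D\zeta).
\]
For $s\leq1/4$ let $G_s=F(se_1)$. On the annulus $s/2<|x|<2s$, the matrix $G_sF(x)^{-1}$ and its inverse are bounded by (Q3), and its determinant is positive by continuity. Therefore $G_s\zeta$ is quasiregular on this annulus, with a constant depending only on $\lambda$. Every function $e\cdot\zeta$ is a multiple of some $e'\cdot G_s\zeta$. By (Q2) it solves there an equation whose ellipticity depends only on $\lambda$.

\smallskip\noindent{\it Step 3: a maximum principle.}
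We claim that $\zeta(B_s\setminus\{0\})$ lies in the convex hull of $\zeta(\del B_s)$. If $\eta$ is outside the hull, choose $e$ with $e\cdot(\zeta-\eta)>0$ on $\del B_s$. The homotopy $F((1-\tau)(\zeta-\eta)+\tau e)$, $0\leq\tau\leq1$, does not vanish on $\del B_s$. So the quasiregular map $f_{u-h^\eta}=F(\zeta-\eta)$ has winding number $1$ there. It vanishes at $0$, and by (Q1) it has no other zero in $B_s$. This proves the claim.

Let $M_+$ and $M_-$ be the maximum and minimum of $e\cdot\zeta$ on $\del B_{2s}$. The functions $M_+-e\cdot\zeta$ and $e\cdot\zeta-M_-$ are nonnegative on the annulus of Step 2. Harnack's inequality shows that the oscillation of $e\cdot\zeta$ on $\del B_s$ is at most $\kappa(M_+-M_-)$, with $\kappa=\kappa(\lambda)<1$. Consequently $\zeta$ has a limit $\xi$ at $0$, with
\begin{equation}\label{zeta}
|\xi|\leq c,\qquad|\zeta(x)-\xi|\leq c\,|x|^\gamma\quad\hbox{for }0<|x|\leq1/2 .
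\end{equation}

\smallskip\noindent{\it Step 4: proof of {\rm (G2)}.}
Let $s\leq1/4$, and let $\si$ be the smaller singular value of $G_s$. By (\ref{Fsize}), $\si\leq c\,s\,m(s,1)$. Choose unit vectors with $G_s^te'=\si e$. By (\ref{zeta}), the oscillation of $e'\cdot G_s\zeta=\si\,e\cdot\zeta$ on the annulus is at most $c\,\si s^\gamma$. By (Q2), the same bound holds for the oscillation of $G_s\zeta$ on $\del B_s$. Since $\xi$ lies in the convex hull of $\zeta(\del B_s)$, we obtain
\[
|f_{u-h^\xi}|\leq c\,|G_s(\zeta-\xi)|\leq c\,s^{1+\gamma}m(s,1)\quad\hbox{on }\del B_s .
\]
The maximum principle now gives (G2) for $\rho\leq1/4$. For $\rho>1/4$ it follows from (G1).

\smallskip\noindent{\it Step 5: proof of {\rm (G3)}.}
Let $\xi\neq0$, and let $F_\rho$ be the matrix $F$ formed for the disc $B_\rho$. On $\del B_{\rho/2}$, (\ref{Fsize}) gives $|F\xi|\geq c^{-1}\rho[h^\xi]_\rho$ and $|F_\rho\eta|\leq c\rho|\eta|$. If $|\eta|<c^{-2}[h^\xi]_\rho$, then $F\xi-F_\rho\eta$ has winding number $1$ on this circle, so its only zero inside is $0$. Thus $F_\rho^{-1}F\xi$ omits all such values $\eta$. Its limit at $0$ is $\phi_\rho(h^\xi)$, and (G3) follows. \hfill$\Box$

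\section{Proof of Theorem 1}

Propositions \ref{pr1} and \ref{pr2} prove the theorem under (H1). For the other two cases we use the following.

\begin{proposition}\label{pr3}
Suppose that all tangent fields of $A$ have a gap up to radius $1$, with the same constants. Then $A$ has a gap up to some radius $r_0>0$.
\end{proposition}

\noindent{\bf Proof.}
In this proof we subtract from each function its value at $0$.

\smallskip\noindent{\it Step 1: estimates on finitely many scales.}
For small $\vt>0$, let $\ell_ru$ be the vector $\xi$ minimizing $\|u-h_r^\xi\|_{L^2(B_{\vt r})}$. First consider a tangent field. By (\ref{doubling}) and local boundedness, the supremum and the $L^2$-mean of $|h_r^\xi|$ over $B_{\vt r}$ are comparable. The orthogonal projection of $u-h_r^{\phi_r(u)}$ onto the space of the $h_r^\xi$ is $h_r^{\ell_ru-\phi_r(u)}$. Hence (G2) gives
\[
[h_r^{\ell_ru-\phi_r(u)}]_{\vt r}\leq c\,\vt^\gamma m(\vt r,r)[u]_r,\qquad|\ell_ru-\phi_r(u)|\leq c\,\vt^\gamma[u]_r .
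\]
So there are $K_1\geq1$, independent of small $\vt$, and $c_\vt>0$ such that, with $\e=K_1\vt^\gamma$,
\begin{equation}\label{finite}
\begin{gathered}
|\ell_ru|\leq K_1[u]_r,\qquad[u-h_r^{\ell_ru}]_{\vt r}\leq\e\,m(\vt r,r)[u]_r,\\
c_\vt|\xi|\leq[h_r^\xi]_\rho\leq K_1|\ell_\rho h_r^\xi|\quad\hbox{for }\vt r\leq\rho\leq r .
\end{gathered}
\end{equation}

After doubling $K_1$ and halving $c_\vt$, these inequalities hold for $A$ itself when $r\leq r_0(\vt)$. Otherwise one of them fails along a sequence $r\to0$. Dilate $B_r$ to $B_1$ and normalize $[u]_1=|\xi|=1$. Along a subsequence the fields converge to a tangent field, $u$ converges locally uniformly, and $\xi$ and $\rho/r$ converge. The functions $h$ converge uniformly, so the Gram matrices defining $\ell$ have invertible limits; in particular, $\ell_r$ is well defined for small $r$. All quantities in (\ref{finite}) other than $[u]_1$ converge, and the limit of $u$ has $[u]_1\leq1$. This contradicts (\ref{finite}) for the tangent field. We now fix $\vt$ so that $\e$ is sufficiently small in terms of $K_1$.

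\smallskip\noindent{\it Step 2: an invariant cone.}
Fix $r\leq r_0$ and write $r_j=\vt^jr$, $|u|_j=[u]_{r_j}$, $\ell_j=\ell_{r_j}$, $m_j=m(r_{j+1},r_j)$. Let
\[
{\mathcal C}_j=\{u\in\Sol_r:\ |\ell_ju|>\sqrt\e\,|u|_j\}.
\]
Given $u$, put $v=h_{r_j}^{\ell_ju}$. If $u\in{\mathcal C}_j$, then (\ref{finite}) gives
\[
|u-v|_{j+1}\leq\sqrt\e\,m_j|\ell_ju|\leq\sqrt\e\,|v|_{j+1},\qquad|\ell_{j+1}u|\geq(K_1^{-1}-K_1\sqrt\e)\,|v|_{j+1}.
\]
Therefore
\begin{equation}\label{incone}
u\in{\mathcal C}_j\quad\Longrightarrow\quad\tfrac12m_j|\ell_ju|\leq|u|_{j+1}\leq2K_1|\ell_{j+1}u| ,
\end{equation}
and in particular ${\mathcal C}_j\subset{\mathcal C}_{j+1}$. If instead $u\notin{\mathcal C}_{j+1}$, then
\[
|v|_{j+1}\leq K_1|\ell_{j+1}v|\leq K_1\sqrt\e\,|u|_{j+1}+K_1^2\e\,m_j|u|_j .
\]
Since $|u|_{j+1}\leq|v|_{j+1}+\e m_j|u|_j$, we get
\begin{equation}\label{outcone}
u\notin{\mathcal C}_{j+1}\quad\Longrightarrow\quad|u|_{j+1}\leq4K_1^2\e\,m_j|u|_j\leq\frac{m_j}{8K_1}|u|_j .
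\end{equation}

\smallskip\noindent{\it Step 3: the gap.}
Let $\pi_j=\prod_{i<j}(m_i/4K_1)$. For $|e|=1$ we have $h_r^e\in{\mathcal C}_0$, and (\ref{incone}) gives $|h_r^e|_j\geq\pi_j$. Hence
\begin{equation}\label{mlower}
m(\rho,r)\geq\vt\,\pi_{j+1}\geq c^{-1}\pi_j\quad\hbox{for }r_{j+1}\leq\rho\leq r_j .
\end{equation}
This proves (G1), since $m_i\geq c_\vt$.

For each $J$ the map $\xi\mapsto\ell_Jh_r^\xi$ is injective by (\ref{incone}). Given $u$, we can therefore choose $\xi_J$ with $\ell_J(u-h_r^{\xi_J})=0$. Then $u-h_r^{\xi_J}\notin{\mathcal C}_j$ for all $j\leq J$. The case $j=0$ gives $|\ell_ru-\xi_J|\leq\sqrt\e\,([u]_r+2|\xi_J|)$, and hence
\begin{equation}\label{close}
|\ell_ru-\xi_J|\leq6K_1\sqrt\e\,[u]_r .
\end{equation}
Let $\xi$ be a limit point of $\xi_J$. The cones are open, so $u-h_r^\xi$ lies in none of them. By (\ref{outcone}), $|u-h_r^\xi|_j\leq c\,2^{-j}\pi_j[u]_r$. With (\ref{mlower}), this is (G2).

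Finally, write any $\rho\leq r$ as $\vt^j\rho'$ with $\vt r<\rho'\leq r$. Apply (\ref{finite}) at $\rho'$, and then (\ref{incone}) with base radius $\rho'$. This gives $[h_r^\xi]_\rho\leq2K_1|\ell_\rho h_r^\xi|$ for every $\xi$. Now (\ref{close}) at radius $\rho$ implies (G3). \hfill$\Box$

\medskip
It remains to verify the hypothesis of Proposition \ref{pr3}. Assume (H2). For a tangent field we have $h_r^\xi=\xi\cdot x$ and $m=1$, so only (G2) needs proof. Put
\[
\Ex(u,\rho)=\min_\xi\,[u-\xi\cdot x]_\rho .
\]
Minimizing vectors at $\rho/2$ and $\rho$ differ by at most $4\Ex(u,\rho)$. By dyadic summation and dilation, it suffices to prove $\Ex(u,\rho)\leq c\rho^\beta[u]_1$ uniformly over the tangent fields.

If this fails, there are solutions $u_k$ for tangent fields, with $[u_k]_1\leq1$, and $s_k>0$, such that the maximum of $\rho^{-\beta}\Ex(u_k,\rho)$ on $[s_k,1]$ tends to infinity. It is attained at points $\rho_k\to0$. Subtract the minimizing affine function at $\rho_k$, dilate $B_{\rho_k}$ to $B_1$, and normalize. We obtain solutions $v_k$ for tangent fields with
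\[
[v_k]_1=\Ex(v_k,1)=1,\qquad\Ex(v_k,\rho)\leq\rho^\beta\quad\hbox{for }1\leq\rho\leq1/\rho_k .
\]
Dyadic summation gives $[v_k]_\rho\leq c\rho^\beta$ in the same range. A subsequence converges to an entire solution $v=O(|x|^{1+\beta})$ for a tangent field, with $\Ex(v,1)=1$. This contradicts (H2).

Now assume (H3), and consider any field of the form (\ref{GS}). The spherical mean of a solution is constant. Its components along spherical harmonics of degree $k\geq1$ are multiples of the positive increasing finite-energy solution $f_k$ of
\[
(r^{n-1}af_k')'=\mu_k\,b\,r^{n-3}f_k,\qquad\mu_k=k(k+n-2).
\]
We use the variational description of $q_k=raf_k'/f_k$, as in \cite{MM2}:
\[
r^{n-2}q_k(r)=\min_{f(r)=1}\int_0^r\bigl(af'^2+\mu_kbf^2s^{-2}\bigr)s^{n-1}ds .
\]
It shows that $q_k$ increases with $k$, and comparison with $a=b=1$ gives $\lambda k\leq q_k\leq k/\lambda$. Hence $\lambda^2k\leq rf_k'/f_k\leq k/\lambda^2$. Using $f_2$ as a competitor for $k=1$, we find
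\[
q_2-q_1\geq\lambda(\mu_2-\mu_1)\int_0^1s^{4/\lambda^2+n-3}ds>0 .
\]
So there is $\gamma=\gamma(n,\lambda)>0$ with $f_k(\rho)/f_k(r)\leq(\rho/r)^\gamma f_1(\rho)/f_1(r)$ for $k\geq2$ and $\rho\leq r$. We have $h_r^\xi=rf_1(|x|)\,\xi\cdot\theta/f_1(r)$. Choose $\xi$ so that $h_r^\xi$ is the component of $u$ of degree one. Parseval's identity and local boundedness give (G2), while (G1) and (G3) follow from the formula for $h_r^\xi$. Theorem \ref{th1} is proved. \hfill$\Box$

\section{Proof of Theorem 2}

Put $\Om=A-A_0$. Since $\om(0+)=0$, the fields $A$ and $A_0$ have the same tangent fields. So $A$ satisfies (H), with the same space $E$. None of the assertions changes if we set $\Om=0$ outside a small ball. We may therefore assume $\om\leq\de$, with $\de$ as small as we wish.

\smallskip\noindent{\it Step 1: a source in one shell.}
The norm $\|z\|_r=[z\cdot U]_r$ is comparable to $|\Phi_0(r,1)z|$ by (\ref{Phi-h}). Let $r_j=\vt^j$, write $\|z\|_j$ for $\|z\|_{r_j}$, and let $\mu_j$ and $\nu_j$ be the minimum and maximum of $\|z\|_{j+1}/\|z\|_j$. By (\ref{system}) and (\ref{Phi-h}), $\mu_j\geq K^{-3}m_0(r_{j+1},r_j)$. By (\ref{DG}), $\nu_j\leq c\,\vt^{\alpha-1}$. Using (G2) and $n\geq2$, we fix $\vt$ so small that
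\begin{equation}\label{onestep}
\vt^{n/2}\nu_j\leq\tfrac14,\qquad[v]_{r_{j+1}}\leq\tfrac14\mu_j[v]_{r_j}
\end{equation}
for all $A_0$-solutions $v$ of slope zero. From now on constants may depend on $\vt$. In particular, $c^{-1}\leq\mu_j\leq\nu_j\leq c$.

Put $N_j(v)=r_j^{-n/2}\|\nabla v\|_{L^2(B_{r_j})}$, so that $N_j(z\cdot U)\leq c\|z\|_j$. Let $g$ be supported in the shell ${\mathcal A}_i=B_{r_i}\setminus B_{r_{i+1}}$, let $G=r_i^{-n/2}\|g\|_{L^2}$, and let $w$ solve (\ref{w}). We claim that
\begin{equation}\label{shell}
\begin{aligned}
\|z_g\|_i&\leq c\,G,\\
N_j(w-z_g\cdot U)&\leq c\,G\prod_{i\leq l<j}\frac{\mu_l}{4}&&\hbox{for }j>i,\\
N_j(w)&\leq c\,G\prod_{j\leq l<i}\frac1{4\nu_l}&&\hbox{for }j\leq i .
\end{aligned}
\end{equation}
The last line follows from $\|\nabla w\|_{L^2}\leq c\|g\|_{L^2}$ and (\ref{onestep}). Since $w$ is a solution in $B_{r_{i+1}}$, the same energy bound gives $[w]_{r_{i+2}}\leq cG$. This yields the first line, and the second for $j\leq i+2$. For larger $j$, iterate (\ref{onestep}) for $w-z_g\cdot U$ and use Caccioppoli's inequality.

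Write $Z\cdot g$ for the vector $(Z_k\cdot g)_k$. The first line of (\ref{shell}) improves to
\begin{equation}\label{shell2}
\int_{r_{i+1}}^{r_i}\Bigl\|\int_{\del B_r}Z\cdot g\,ds\Bigr\|_i\,dr\leq c\,G .
\end{equation}
To see this, apply it to $g$ multiplied on each sphere by the sign of one component of $\Phi_0(r_i,1)\int_{\del B_r}Z\cdot g\,ds$, and sum over the components.

\smallskip\noindent{\it Step 2: an $n$-dimensional family of solutions.}
For $\xi\neq0$, let $u$ solve (\ref{eq}) in $B_1$ with boundary values $\xi\cdot x$. Define
\[
y(r)=\xi-\int_{r<|x|<1}Z\cdot\Om\nabla u\,dx,\qquad X_j=\|y(r_j)\|_j,\qquad Y_j=N_j(u-y(r_j)\cdot U).
\]
Let $\om_j=\om(r_j)$ and $\tilde\om_j=\sum_i2^{-|i-j|}\om_i$. Both sequences are square-summable by (\ref{sqDini}). We claim that
\begin{equation}\label{key}
X_j>0,\qquad Y_j\leq c\,\tilde\om_jX_j,\qquad\|y(r)-y(r_j)\|_j\leq c\,\om_jX_j\quad\hbox{for }r_{j+1}\leq r\leq r_j .
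\end{equation}

Let $g_i$ be the restriction of $-\Om\nabla u$ to ${\mathcal A}_i$, with corresponding $w_i$ and $G_i$. Then $u=\xi\cdot U+\sum w_i$ in $H^1$, so
\begin{equation}\label{decomp}
u-y(r_j)\cdot U=\sum_{i<j}(w_i-z_{g_i}\cdot U)+\sum_{i\geq j}w_i .
\end{equation}
Suppose for the moment that $Y_i\leq X_i$ for each $i$ such that $\Om\not\equiv0$ on ${\mathcal A}_i$. Then $G_i\leq c\,\om_iX_i$ for all $i$, and (\ref{shell2}) gives the last inequality in (\ref{key}). For small $\de$ it follows that
\[
\tfrac12\mu_iX_i\leq X_{i+1}\leq2\nu_iX_i .
\]
In particular $X_j>0$. By (\ref{shell}), $N_j$ of the $i$th term in (\ref{decomp}) is at most $c\,2^{-|i-j|}\om_iX_j$. This gives (\ref{key}), and hence $Y_j\leq X_j/2$ for small $\de$.

To remove the supposition, replace $\Om$ by $\tau\Om$ for $|x|>r_J$ and by $0$ for $|x|<r_J$. The set of $\tau\in[0,1]$ for which $Y_i\leq X_i$ for all $i<J$ is closed and contains $0$. By the improvement just proved it is also open, so it contains $1$. As $J\to\infty$ the corresponding solutions converge to $u$ in $H^1$. Thus $Y_i\leq X_i$ for all $i$, and (\ref{key}) follows.

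\smallskip\noindent{\it Step 3: the equation for $y$.}
Differentiating the definition of $y$, we obtain
\[
y'=r^{-1}R\,y+\eta,\qquad\eta(r)=\int_{\del B_r}Z\cdot\Om\Bigl(\nabla u-\sum_ly_l(r)\nabla U_l\Bigr)ds .
\]
On ${\mathcal A}_j$, expand $y(r)-y(r_j)$ in the basis $b_k=\Phi_0(r_j,1)^{-1}e_k$. The coefficients are $O(\om_jX_j)$, and $N_j(b_k\cdot U)\leq c$. So (\ref{shell2}) and (\ref{key}) give
\[
\int_{r_{j+1}}^{r_j}\|\eta\|_j\,dr\leq c\,\om_j\tilde\om_jX_j .
\]
By (\ref{key}) the linear map $\xi\mapsto y(r)$ is invertible, so $\eta=P(r)y$ for a matrix $P(r)$. Take the $n$ solutions with $y(r_j)=b_k$. On $[r_{j+1},r_j]$, their matrix in the basis $b_k$ is $I+O(\de)$. We conclude that
\begin{equation}\label{P}
y'=(r^{-1}R+P)\,y,\qquad\int_0^1\|P(r)\|_r\,dr\leq c\sum_j\om_j\tilde\om_j<\infty .
\end{equation}

\smallskip\noindent{\it Step 4: comparison with the slope.}
We claim that, uniformly in $\xi$,
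\begin{equation}\label{compare}
|\phi_r(u)-\Phi_0(r,1)y(r)|=o(\|y(r)\|_r)\quad\hbox{as }r\to0 .
\end{equation}
Normalize $\|y(r)\|_r=1$, and put $v=y(r)\cdot U$ and $p=\phi_r^0(v)=\Phi_0(r,1)y(r)$. If $r_{j+2}<r\leq r_{j+1}$, then (\ref{key}) gives $N_j(u)+N_j(v)\leq c$ and $N_j(u-v)=o(1)$. After rescaling, $u$ and $v$ satisfy uniform H\"older bounds on $B_r$, so $[u-v]_r=o(1)$. By compactness, $[h_r^e-h_{0,r}^e]_r=o(1)$ for $|e|=1$. For fixed $\si\in(0,1)$, apply (G2) for both $A$ and $A_0$, with the smaller of the two exponents. This gives
\[
m_0(\si r,r)\,|\phi_r(u)-p|\leq[h_{0,r}^{\phi_r(u)-p}]_{\si r}\leq c\,\si^\gamma m_0(\si r,r)+o(1).
\]
By (G1) we may divide by $m_0(\si r,r)$. Letting $r\to0$ and then $\si\to0$ proves (\ref{compare}).

By (\ref{compare}), the map $\xi\mapsto\phi_r(u)$ is invertible for small $r$, so our family produces all trajectories of $\Phi$. These are uniformly stable, or converge to points of $E$, exactly when the functions $\Phi_0(r,1)y(r)$ do. Theorem \ref{th2} now follows from Theorem \ref{th1}, (\ref{P}), and Lemma \ref{le1} with $\Psi(r)=\Phi_0(r,1)$. \hfill$\Box$

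\section{Proof of Corollaries}

To prove Corollary \ref{cor1}, dilate $B_{2^{-j}}$ to $B_1$, and mark the objects belonging to the modified field by a prime. Thus $A'=A$ outside $B_s$, where $s=j^{-N}\leq1/8$. For $A'$ the injective maps of Section 2, Step 1, are holomorphic near $0$. Hence $D_j(r)$ is invertible, and the slope of a solution $u$ is $D_j(r)^{-1}\nabla u(0)$. So $M_j=\Phi'(1/2,1)$. We will show that
\begin{equation}\label{local}
|\Phi'(1/2,1)-\Phi(1/2,1)|\leq c\,(s^\gamma+s^\alpha).
\end{equation}
For large $N$ these errors are summable in $j$. The corollary then follows from Lemma \ref{le1} and Proposition \ref{pr1}, whose proof used convergence only along dyadic radii.

Let $|\xi|=1$, $\eta=\Phi(1/2,1)\xi$, and $u=h_1^\xi-h_{1/2}^\eta$, so that $u$ has slope zero. Let $u'$ be the $A'$-solution in $B_{1/2}$ with the same boundary values. The energy estimate gives $\|\nabla(u'-u)\|_{L^2}\leq c\|\nabla u\|_{L^2(B_s)}$, and hence $[u']_{s/2}\leq c[u]_{2s}$. Apply the same argument to $h_{1/2}^e$, with the two fields interchanged. Together with (\ref{doubling}), it gives $m(2s,1/2)\leq c\,m'(s/2,1/2)$. By (G2) for $A$ we obtain
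\[
[u']_{s/2}\leq c\,s^\gamma m'(s/2,1/2),
\]
and (G2) for $A'$ then gives $|\phi'_{1/2}(u')|\leq cs^\gamma$.

Next, the difference of the solutions $h_1^\xi$ for the two fields has norm at most $c\|\nabla h_1^\xi\|_{L^2(B_s)}\leq cs^\alpha$ in $H_0^1(B_1)$. It is a solution outside $B_s$, so it is $O(s^\alpha)$ on $\del B_{1/2}$. By the maximum principle, $u'$ differs from $(h')_1^\xi-(h')_{1/2}^\eta$ by $O(s^\alpha)$. Applying $\phi'_{1/2}$ gives (\ref{local}).

\smallskip
To prove Corollary \ref{cor2}, first assume (i). Every gradient $\nabla u(0)$ lies in $E$, so affine functions are solutions for all tangent fields. Fix $\si\in(0,1)$ with $\eta(\si)\leq1/2$, and let $v$ be an entire solution for a tangent field. On $\overline{B_r}$ it is a uniform limit of solutions for dilates of $A$, so $\Ex(v,\si r)\leq[v]_r/2$. Applying this to $v-\xi\cdot x$ gives $\Ex(v,\si r)\leq\Ex(v,r)/2$ for all $r$. Thus (H2) holds for any $\beta>0$ with $\si^{-\beta}<2$. By Theorem \ref{th1}(c), $\Phi(\rho,r_0)$ converges and its limit is onto.

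Now assume (ii). Theorem \ref{th1}(c) gives the first two assertions of (i). The matrices $\Phi(\rho,r)$ and their inverses are uniformly bounded, and so is $m(\rho,r)$. Given $u\in\Sol_r$, choose $v=h_{r_0}^\xi$ with $\phi_r(u-v)=0$. Then $|\xi|\leq c[u]_r$, and (G2) gives $[u-v]_\rho\leq c(\rho/r)^\gamma[u]_r$. In particular $\nabla u(0)=\nabla v(0)$. Since $v$ ranges over a finite-dimensional space, $[v-\nabla v(0)\cdot x]_\rho\leq\eta_0(\rho)|\xi|$ with $\eta_0$ nondecreasing and $\eta_0(0+)=0$. As $\rho\leq r_0\rho/r$, this proves (i).

\smallskip
To prove Corollary \ref{cor3}, note that the fields (\ref{GS}) are exactly those invariant under the orthogonal group. This invariance passes to $G$-limits, so $A_0$ satisfies (H3). Normalize $f(1)=1$. By Section 3, $U_l=f\theta_l$ and $\Phi_0(r,1)=r^{-1}f(r)I$. First take for $f_*$ the solution of (\ref{radial}) with $f_*(1)=0$ and Wronskian
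\begin{equation}\label{Wr}
r^{n-1}a(f'f_*-ff_*')=r^{n-2}ff_*(q+q_*)=n/|S^{n-1}| .
\end{equation}
Let $w$ solve (\ref{w}) and put $V_k=f_*\theta_k$. Near $0$, the component of $w$ of degree one is $z_g\cdot U$. For small $s$, Green's formula in $B_1\setminus B_s$ and (\ref{Wr}) give
\[
\int\nabla V_k\cdot g\,dx=\int_{\del B_s}a\,(V_k\,\del_rw-w\,\del_rV_k)\,ds=(z_g)_k .
\]
Hence
\[
Z_k=\nabla V_k=\frac{f_*}{r}\Bigl(\Pi-\frac{q_*}{a}\theta\theta^t\Bigr)e_k,\qquad\nabla U_l=\frac fr\Bigl(\Pi+\frac qa\theta\theta^t\Bigr)e_l .
\]
By (\ref{Wr}), the matrix $R$ in (\ref{ODE}) is the second term of (\ref{Rtilde}). Therefore $\psi=r^{-1}fz$ satisfies $r\psi'=\widetilde R\psi$, and Theorem \ref{th2} applies. Any other admissible $f_*$, normalized by (\ref{Wr}), differs from this one by a multiple of $f$. That changes $\widetilde R$ by $O(r^{n-2}f^2)=O(r^{2\lambda^2})$, which is harmless by Lemma \ref{le1}. \hfill$\Box$

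\section{Examples in Dimension $n\geq3$}

\noindent{\bf Proof of Theorem \ref{th3}(a).}
Let $\Sigma$ be the quotient of the flat torus $\RR^2/2\pi{\mathbb Z}^2$ by $y\mapsto-y$. It is a polyhedral sphere, which we identify with $S^2$ by a bi-Lipschitz map. The shear $L(y_1,y_2)=(y_1,y_2+y_1)$ induces an orientation-preserving piecewise linear homeomorphism of $\Sigma$. Every such homeomorphism of a sphere is piecewise linearly isotopic to the identity \cite[Ch.~3]{RS}. So there are maps $L_\tau$, with $L_0={\rm id}$ and $L_1=L$, such that $(\tau,y)\mapsto(\tau,L_\tau y)$ is bi-Lipschitz on $[0,1]\times\Sigma$.

Write $x=(x',z)\in\RR^3\times\RR^{n-3}$, and in this proof let $r=|x'|$. We will choose radii with $\rho_0=1$ and $\rho_{j+1}\leq\rho_j/2$. Put $\si(r)=j$ for $\rho_{j+1}<r\leq\rho_j$, and consider the energy
\begin{equation}\label{energy}
\int\Bigl(u_r^2+|\nabla_zu|^2+\frac{6(u_{y_1}-\si u_{y_2})^2+\frac34u_{y_2}^2}{r^2}\Bigr)r^2\,dr\,dy\,dz,\qquad y\in\Sigma .
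\end{equation}
For $\rho_{j+1}\leq r\leq\rho_j$, set
\[
x'=r\,L_{\tau(r)}L^jy,\qquad\tau(r)=\max(0,\,2-r/\rho_{j+1}).
\]
These maps agree at the radii $\rho_j$. In the variable $\bar y=L^jy$, the numerator in (\ref{energy}) is $6u_{\bar y_1}^2+\frac34u_{\bar y_2}^2$, and $d\bar y=dy$. The map $(r,\bar y)\mapsto x'$ is locally bi-Lipschitz for the metric $dr^2+r^2d\bar y^2$, uniformly in $j$. Hence (\ref{energy}) equals $\int A\nabla u\cdot\nabla u\,dx$ for a uniformly elliptic symmetric field $A$, which we extend by $I$ for $r>1$. The set $\{x'=0\}$ has capacity zero, so it is removable for bounded solutions of finite energy.

For $k\in{\mathbb Z}^2$, a bounded function $F(r,z)\cos(k\cdot y)$ of finite energy is therefore a solution if $F$, viewed as a function on $\RR^n$, satisfies
\begin{equation}\label{mode}
\Delta F=\mu_k(r)\,r^{-2}F,\qquad\mu_k=6(k_1-\si k_2)^2+\tfrac34k_2^2 .
\end{equation}
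Take boundary values $G(r^2,z)\cos(k\cdot y)$ on $\del B_1$, where $G$ is smooth and, if $k\neq0$, vanishes near $r=0$. By the Stone--Weierstrass theorem, their span is dense in $C(\del B_1)$. The corresponding solution is obtained by solving (\ref{mode}) variationally with boundary values $G$.

If $k=0$, then $F$ is harmonic, hence smooth. If $k\neq0$, then $\mu_k\geq6$ in a small ball $B_s$. There the function $W=nr^{3/2}+|z|^2$ satisfies
\[
\Delta W=\tfrac{15}4nr^{-1/2}+2(n-3)\leq6r^{-2}W .
\]
Comparison gives $|F|\leq cW=O(|x|^{3/2})$. In both cases the solution is differentiable at $0$. By the maximum principle, the differentiable solutions are dense.

For $k=(j,1)$, let $f_j(r)$ be the finite-energy solution of (\ref{mode}) that is independent of $z$ and has $f_j(1)=1$. Then $0<f_j\leq1$ for $0<r\leq1$. Comparison on $[\rho_j/2,1]$ with the solution vanishing at $\rho_j/2$ gives $f_j(\rho_j)\geq c_j>0$, where $c_j$ depends only on $\rho_0,\dots,\rho_j$. On $(\rho_{j+1},\rho_j)$ we have $\mu_k=3/4$, and the solutions there are spanned by $r^{1/2}$ and $r^{-3/2}$. A second comparison gives
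\[
f_j(r)\geq c_j\bigl(r^{1/2}-\rho_{j+1}^2r^{-3/2}\bigr)\quad\hbox{for }\rho_{j+1}\leq r\leq\rho_j .
\]
We can therefore choose $\rho_{j+1}$ so small that $f_j(2\rho_{j+1})\geq4^j\rho_{j+1}$, whatever the later radii are.

Split the positive integers into infinitely many infinite sets $I_1,I_2,\dots$, and put
\[
v_l=\sum_{j\in I_l}2^{-j}f_j(r)\cos(jy_1+y_2).
\]
These series converge uniformly, so the $v_l$ are solutions continuous on $\overline{B_1}$. Let $v$ be a nontrivial finite linear combination of them. Its Fourier coefficients on the spheres $r=2\rho_{j+1}$, $z=0$, show that $[v]_{2\rho_{j+1}}\geq c(v)\,2^j$ for infinitely many $j$, with $c(v)>0$. So $v$ is not Lipschitz continuous at $0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th3}(b).}
It suffices to treat $n=3$, since we can add variables in which the coefficients are the identity.

\smallskip\noindent{\it Step 1: the field.}
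Let $\Gamma$ be the following network, where $j\in{\mathbb Z}$ and $v\in\{\pm e_1,\pm e_2\}$. It consists of the segments $[2^jv,2^{j+1}v]$, with weight $4^j$, and the sides of the squares with vertices $2^jv$, with weight $3\cdot4^{j-1}/\sqrt2$. Let $\nu$ be weighted arc length and $\tau$ a unit tangent. At each vertex the weighted outgoing unit tangents sum to zero. So $\int\tau\,\del_\tau\varphi\,d\nu=0$ for $\varphi\in C_0^\infty(\RR^3)$. Dilating a set by $2$ multiplies its measure by $8$.

For small $\de>0$ let $g=I+\de M$, where $M$ is uniformly distributed in the Euclidean unit ball of $\RR^{3\times3}$. Write $\langle\cdot\rangle$ for the average over $M$. The point $gx$ has a density that is bounded by $c(\de|x|)^{-3}$ and supported in the ball $B(x,\de|x|)$. Define a symmetric field $S\geq0$ by requiring, for matrix-valued test functions $\Psi$, that
\[
\int{\rm tr}(S\Psi)\,dx=\Bigl\langle\int\Psi(gx)\,g\tau\cdot g\tau\,d\nu(x)\Bigr\rangle .
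\]
Then $|S|\leq c\,\de^{-2}$ and $S(2x)=S(x)$. Also $\dv S=0$, because $\int S\nabla\varphi\,dx=\langle g\int\tau\,\del_\tau(\varphi\circ g)\,d\nu\rangle=0$. Put $A=I+\e S$. All affine functions are solutions.

\smallskip\noindent{\it Step 2: the dilation operator.}
In what follows, functions are complex-valued and constants are independent of $\de$. Let ${\mathcal D}(u)=\int_{B_1}A\nabla u\cdot\nabla\bar u\,dx$, $u^*(x)=\langle u(gx)\rangle$, and $\Gamma'=\Gamma\cap\{1/8\leq|x|\leq7/8\}$. Jensen's inequality gives the first estimate below, and Poincar\'e's inequality in the balls $B(x,\de|x|)$ gives the second:
\begin{equation}\label{wire}
\int_{\Gamma'}|\del_\tau u^*|^2d\nu\leq\e^{-1}{\mathcal D}(u),\qquad\int_{\Gamma'}\langle|u(gx)-u^*(x)|^2\rangle\,d\nu\leq c\,{\mathcal D}(u).
\end{equation}
On $H^1(B_1)$ modulo constants, introduce the Hilbert norm
\[
\|u\|^2={\mathcal D}(u)+|\ell(u)|^2,\qquad\ell(u)=u^*(e_1/2)-\meanint_{B_1}u\,dx .
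\]
Let $Tu(x)=u(x/2)$. By (\ref{wire}) on the segment $[e_1/4,e_1/2]$, we have $\|T\|\leq c(\e)$. The operator $T$ preserves the closed subspace ${\mathcal H}$ of solutions. For $u\in{\mathcal H}$ with mean zero, Caccioppoli's inequality and (\ref{wire}) give
\[
{\mathcal D}(Tu)\leq c\int_{B_{3/4}\setminus B_{1/2}}(1+\e\,{\rm tr}\,S)|u|^2dx\leq c\int_{B_1}|u|^2dx+c\,\e\int_{\Gamma'}|u^*|^2d\nu+c\,\e\,{\mathcal D}(u),
\]
with $c$ independent of $\e$. Fix $\e$ so that $c\,\e\leq1/32$. Now require that $\ell(Tu)=0$, that $u$ be orthogonal to the first $N$ Neumann eigenfunctions of the Laplacian in $B_1$, and that $u^*$ vanish at the points dividing each segment of $\Gamma'$ into $N$ equal parts. For large $N$ we get $\|Tu\|\leq\|u\|/4$. Thus on ${\mathcal H}$ we have
\[
T=T_0+TQ,\qquad\|T_0\|\leq1/4,
\]
where $Q$ is an orthogonal projection whose rank is bounded independently of $\de$.

\smallskip\noindent{\it Step 3: an eigenvalue near $1$.}
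Let $d(x)={\rm dist}(x,\Gamma)/|x|$. Let $\chi$ equal $1$ where $d\leq2\de$, equal $0$ where $d\geq\sqrt\de$, and be affine in $\log d$ in between. Then $T\chi=\chi$ and $S\nabla\chi=0$. The set $\{d<s\}$ meets $B_1\setminus B_{1/2}$ in volume $O(s^2)$. Hence ${\mathcal D}(\chi)\leq c/|\log\de|$ and $\ell(\chi)\to1$ as $\de\to0$.

Let $u$ be the solution with $u-\chi\in H_0^1(B_1)$. Then ${\mathcal D}(u-\chi)\leq{\mathcal D}(\chi)\to0$. Extend $u-\chi$ by zero and apply Jensen's inequality on $[e_1/2,2e_1]$, as in (\ref{wire}). Together with Poincar\'e's inequality, this gives $\ell(u-\chi)\to0$. Hence $\|u\|\to1$ and $\|Tu-u\|\to0$.

For $|\zeta|>1/2$, let $p_\de(\zeta)$ be the determinant of $I-Q(\zeta-T_0)^{-1}TQ$ on the range of $Q$. These functions are holomorphic and equal to $1+O(1/|\zeta|)$, uniformly in $\de$. Their zeros are eigenvalues of $T$. Since $u-(1-T_0)^{-1}TQu\to0$, the vectors $Qu$ stay away from zero and are approximate null vectors of the matrix at $\zeta=1$. So $p_\de(1)\to0$.

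By the theorems of Montel and Hurwitz, $T$ has an eigenvalue $\zeta$ with $|\zeta|>1/2$ for some small $\de$. The eigenfunction is a solution whose oscillation on $B_{2^{-j}}$ is a positive constant times $|\zeta|^j$. Its real or imaginary part is therefore not Lipschitz continuous at $0$. \hfill$\Box$

\end{document}
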